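# Ψ-characteristics beyond convexity: the representation formula and the twisted Weinstein conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a symplectic matrix Ψ, Jin and Lu defined Ψ-versions of the Hofer–Zehnder and Ekeland–Hofer capacities. They represented them by orbits with $x(T)=\Psi x(0)$, assuming convexity or a Ψ-equivariant Liouville field, and asked when a hypersurface of contact type carries such an orbit. We prove the representation theorem for the Ψ-Ekeland–Hofer capacity on every domain of restricted contact type containing a fixed point. We also extend their minimum formula to a class of nonconvex domains, and their existence theorem to nonlinear Ψ. We show that "restricted" cannot be dropped in any dimension $2n\ge4$. For generic Ψ, however, every contact type hypersurface enclosing the origin carries infinitely many such orbits.

## 1. Introduction

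On $\mathbb R^{2n}=\mathbb C^n$ let $J$ be multiplication by $i$. Put $\omega(u,v)=\langle Ju,v\rangle$, $X_H=J\nabla H$ and $\lambda_0=\frac12\omega(z,\cdot)$. The action of a path $x$ is $A(x)=\int_x\lambda_0$.

Throughout, $S$ is a closed connected smooth hypersurface and $D$ is the bounded component of its complement. We say that $S$ has *contact type* if it is transverse to a vector field $Y$, defined near $S$, with $L_Y\omega=\omega$. It has *restricted contact type* if $Y$ can be defined on all of $\mathbb R^{2n}$.

Choose a smooth function $h$, equal to $1$ outside a compact set, with $D=\{h<0\}$ and with $S=\{h=0\}$ a regular level. Let $\phi^t$ be its Hamiltonian flow, and let $A(z,T)$ be the action of the orbit from $z$ to $\phi^Tz$.

For a symplectomorphism Ψ, a *chord of length $T$* is a pair $(z,T)\in S\times\mathbb R$ with $\phi^Tz=\Psi z$. The point $z$ is then a *leafwise intersection*. A chord is a *Ψ-characteristic* if $T\ne0$, and is *positive* if $T>0$. As usual for action spectra, a chord may wind several times around a closed characteristic. Changing $h$ preserves actions and changes lengths by bounded positive factors.

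For $\Psi\in Sp(2n)$ set
$$\mathfrak t(\Psi)=\min\{s>0:\det(e^{sJ}-\Psi)=0\},\qquad \mu(\Psi)=\min\{s\ge0:\det(e^{-sJ}-\Psi)=0\}.$$

### Previous results

Let Ψ be linear. Clarke [Cl] found a Ψ-characteristic when $D$ is convex and contains a fixed point. In that case Jin and Lu [JL, Theorems 1.4 and 1.15] proved
$$c^\Psi_{HZ}(D)=c^\Psi_{EH}(D)=\min\{A(z,T):(z,T)\text{ a positive chord}\},\tag{1}$$
together with a nonsmooth version.

Beyond convexity, they showed that $c^\Psi_{EH}(D)$ is the action of a Ψ-characteristic if $S$ contains a fixed point and is transverse to a global Liouville field satisfying $Y\circ\Psi=\Psi\circ Y$ [JL, Theorem 1.24]. These hypotheses force $1$ to be an eigenvalue of Ψ and $D$ to contain a fixed point. They also treat domains that are star-shaped about a fixed point [JL, Corollary 1.26].

Their *Question Ψ*, a twisted Weinstein conjecture, asks when a contact type hypersurface meeting $\mathrm{Fix}\,\Psi$ carries a Ψ-characteristic. For $\Psi=I$ it always does, by Viterbo's theorem [Vi]. Ekeland [Ek, Problem 4] asks about existence and multiplicity on general energy surfaces.

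Other existence theorems for leafwise intersections in $\mathbb R^{2n}$ assume smallness of Ψ, as in [Ho, Dr, AF1, Ka], or symmetry. For centrally symmetric $S$ and odd Ψ, Ekeland and Hofer [EH] obtained one leafwise intersection in the restricted contact type case. Albers and Frauenfelder [AF2] obtained infinitely many chords in the star-shaped case. Examples without leafwise intersections, for nonlinear maps, are given in [GG, Ca].

### New results

Let $e(D,\Psi)$ be the infimum of $\|K\|=\int_0^1(\max K_t-\min K_t)\,dt$ over compactly supported Hamiltonians $K$ with $\phi_K^1(\overline D)\cap\Psi(\overline D)=\emptyset$.

**Theorem 1 (representation).** *Let $\Psi\in Sp(2n)$.*

*(a) If $S$ has restricted contact type and $D$ contains a fixed point of Ψ, then there is a positive chord $(z,T)$ with*
$$0<c^\Psi_{HZ}(D)\le c^\Psi_{EH}(D)=A(z,T)\le e(D,\Psi).$$

*(b) Let $D=\{j<1\}\subset\{|z|<r\}$, where $j$ is positively 2-homogeneous, and is smooth and positive away from $0$. If $\mathfrak t(\Psi)r^2j+\mu(\Psi)|z|^2$ is convex, then (1) holds.*

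Part (a) needs neither convexity nor equivariance. Its two non-strict inequalities are equalities for a ball and $\Psi=I$.

Part (b) covers all smooth convex domains containing $0$. It also covers nonconvex ones whenever $1$ is not an eigenvalue of Ψ. For example, $\Psi=e^{\theta J}$ with $0<\theta<2\pi$ has $\mathfrak t=\theta$ and $\mu=2\pi-\theta$. So (1) holds for *any* given smooth star-shaped domain once θ is small.

**Theorem 2 (nonlinear maps).** *Let $S$ have restricted contact type and let Ψ be any symplectomorphism of $\mathbb R^{2n}$. Suppose that $T_0$ is not the length of a chord and that the Brouwer degree $\deg(\Psi-\phi^{T_0},D,0)$ is nonzero. Then there are a chord of length $>T_0$ and a chord of length $<T_0$. In particular:*

*(a) If Ψ has no fixed point on $S$ and has nonzero fixed point index in $D$, then $S$ carries a positive Ψ-characteristic.*

*(b) If $0\in D=-D$ and Ψ is odd, then the lengths of chords are unbounded above and below.*

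Unbounded lengths give infinitely many leafwise intersections, or one on a closed characteristic. So (b) extends [AF2] from star-shaped hypersurfaces to restricted contact type.

**Theorem 3 (failure for contact type).**

*(a) Let $n\ge2$ and $\Psi=(-I_2)\oplus\psi$, where $\psi\in Sp(2n-2)$ has eigenvalue $1$ and $\psi\neq I$. There is a contact type hypersurface $S\cong S^1\times S^{2n-2}$ with no Ψ-characteristic, although both $S$ and $D$ contain fixed points of Ψ.*

*(b) There are a unitary map Ψ of $\mathbb C^7$ without eigenvalue $1$ and a contact type hypersurface with $0\in D$ that has no leafwise intersection.*

Thus the twisted analogue of Viterbo's theorem is false, and Theorems 1(a) and 2 fail without the word "restricted". The failure is nongeneric:

**Theorem 4 (generic multiplicity).** *Let $S$ have contact type and let $0\in D$. For Ψ in an open dense subset of $Sp(2n)$, $S$ carries a positive Ψ-characteristic. For Ψ in a dense $G_\delta$ subset, it carries arbitrarily long ones.*

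The fixed point in Theorem 1(a) must lie in $D$, not merely on $S$. To see this, take $\Psi=-I$ and an ellipsoid $S$ with a non-closed characteristic through $0$. Then $S\cap\Psi S=\{0\}$, so there is no Ψ-characteristic. This boundary case must also be excluded from [JL, Theorem 1.15].

We do not extend the additional identity $c^\Psi_{EH}(S)=c^\Psi_{EH}(D)$ of [JL, Theorem 1.24]. We also do not decide whether a star-shaped $S$ has infinitely many chords for *every* linear Ψ.

## 2. Preliminaries

Fix a smooth function χ with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[2,\infty)$, and $\chi'>0$ on $(1,2)$.

**Lemma 5.** *If $S$ has restricted contact type, there are $\delta\in(0,1)$ and $a,b>0$ such that*
$$|A(z,T)|\ge a|T|-b\qquad\text{whenever } |h(z)|\le\delta,\ T\in\mathbb R.$$

*Proof.* Write $\iota_Y\omega=\lambda_0+du$ on $\mathbb R^{2n}$. For small δ, the function $(\iota_Y\omega)(X_h)=dh(Y)$ has absolute value at least some $a>0$ on the compact invariant set $\{|h|\le\delta\}$. Integrate along the orbit, and let $b$ exceed twice the maximum of $|u|$ on this set. ∎

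For the rest of this section Ψ is linear. The next lemma uses Sikorav's reduction to Sard's theorem [Si].

**Lemma 6.** *The actions of chords form a null set. If $H$ is smooth and autonomous with complete flow, the same holds for the values $A(x)-\int_0^1H(x)\,dt$ on solutions of*
$$\dot x=X_H(x),\qquad x(1)=\Psi x(0).\tag{2}$$

*Proof.* On paths with $x(1)=\Psi x(0)$ we have $dA(x)\xi=\int_0^1\langle-J\dot x,\xi\rangle\,dt$. The boundary terms cancel because Ψ is linear and symplectic. For $(z,T)\in\mathbb R^{2n}\times\mathbb R$ put
$$x_{z,T}(t)=\phi^{tT}z+t(\Psi z-\phi^Tz),\qquad f(z,T)=A(x_{z,T})-T\int_0^1h(x_{z,T})\,dt.$$
The function $f$ is smooth. Every chord is a critical point of $f$, with critical value $A(z,T)$. Apply Sard's theorem. For the second assertion, replace $h$ by $H$ and fix $T=1$. ∎

### The capacities

We recall the definitions from [JL]. A smooth function $F:D\to[0,m]$ is *admissible* if:

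- $F=0$ near some fixed point of Ψ;
- $F=m$ outside a compact subset of $D$;
- every orbit of $X_F$ with $x(T)=\Psi x(0)$ and $0<T\le1$ is constant.

Then $c^\Psi_{HZ}(D)$ is the supremum of these numbers $m$. It is monotone in $D$, and equals $\mathfrak t(\Psi)r^2/2$ for a ball of radius $r$ centred at a fixed point [JL, Proposition 1.2 and Corollary 1.7]. So it is positive and finite when $D$ contains a fixed point.

Let $\Lambda=-J\,d/dt$, with domain $\{x\in H^1:x(1)=\Psi x(0)\}$. This is a self-adjoint operator on $L^2([0,1],\mathbb R^{2n})$ with compact resolvent. Its eigenvalues are the zeros of $s\mapsto\det(e^{sJ}-\Psi)$. Its form domain is a Hilbert space $\mathbb E=\mathbb E^-\oplus\mathbb E^0\oplus\mathbb E^+$, split according to the sign of the eigenvalues and compactly embedded in $L^2$. The action extends to $\mathbb E$ as $A(x)=\frac12(\|x^+\|^2-\|x^-\|^2)$.

Let $\mathbb S^+$ be the unit sphere of $\mathbb E^+$, and put
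$$\Phi_H(x)=A(x)-\int_0^1H_t(x(t))\,dt,\qquad c(H)=\sup_{\gamma\in\Gamma}\ \inf_{\gamma(\mathbb S^+)}\Phi_H .$$
Here Γ consists of the endpoints of homotopies from the identity that preserve the condition $x^+\ne0$ and have the form
$$x\mapsto a_+x^++a_0x^0+a_-x^-+\mathcal K.$$
The map $(a_+,a_0,a_-,\mathcal K):\mathbb E\times[0,1]\to(0,\infty)^3\times\mathbb E$ must be continuous and take bounded sets to precompact sets. Directly from the definition, $c$ is nonincreasing in $H$, and
$$|c(H)-c(H')|\le\int_0^1\sup|H_t-H'_t|\,dt.\tag{3}$$

Let $\mathscr F$ be the class of continuous autonomous $H\ge0$ that agree outside a compact set with $\kappa|z|^2+\langle z,z_0\rangle+\text{const}$, where $\kappa>\mathfrak t(\Psi)$ and $\Psi z_0=z_0$. Then $c^\Psi_{EH}(D)$ is the infimum of $c(H)$ over those $H\in\mathscr F$ that vanish near $\overline D$.

We use the following facts [JL, Propositions 4.1–4.3].

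**(F1)** Γ is closed under composition. For $\gamma\in\Gamma$ and $0\ne e\in\mathbb E^+$, the set $\gamma(\mathbb S^+)$ meets $\mathbb E^-\oplus\mathbb E^0\oplus\mathbb R_+e$.

**(F2)** If $H\in\mathscr F$, then $c(H)<\infty$. If moreover $H$ is smooth and vanishes near a fixed point, then $c(H)>0$.

Let $B=\{|z|<R\}$. A *tail* is a function $k(z)=f(|z|^2)$, where $f$ is smooth and convex, vanishes on $[0,R^2]$, and has constant slope κ on $[R^2+1,\infty)$. We require that $\kappa>\mathfrak t(\Psi)$ and that $2\kappa$ is not an eigenvalue of Λ.

**Lemma 7.** *Let $H=k+P$. Here $P\ge0$ is the sum of a continuous function $P_\infty(t)$ and a smooth function with compact support in $[0,1]\times B$. Suppose that $c(H)>0$ and $\int_0^1P_\infty\,dt>\kappa(R^2+1)$. Then $c(H)=\Phi_H(x)$ for a solution $x$ of (2) contained in $B$.*

*Proof.* This is the argument of [Si] and [JL, Theorem 1.14], with time dependence allowed. We have $c:=c(H)\le c(k)<\infty$.

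The gradient of $\Phi_{\kappa|z|^2}$ is an invertible linear operator. It differs from $\nabla\Phi_H$ by a Lipschitz map with precompact image, because $\nabla H-2\kappa z$ has compact support. Hence $\Phi_H$ satisfies the Palais–Smale condition.

Write $\nabla\Phi_H(x)=x^+-x^--N(x)$, where $N$ is a compact map. Choose a smooth function $\rho:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[c/2,\infty)$. The vector field
$$x^+-x^--\rho(\Phi_H(x))N(x)$$
is complete. Its flow preserves $\mathbb E^-\oplus\mathbb E^0$, on which $\Phi_H\le0$. By variation of constants, its time-$t$ maps therefore belong to Γ. On $\{\Phi_H\ge c/2\}$ it is the gradient flow.

If $c$ were not a critical value, this flow would carry $\{\Phi_H\ge c-\varepsilon\}$ into $\{\Phi_H\ge c+\varepsilon\}$ for some $\varepsilon>0$. By (F1), that contradicts the definition of $c$.

A critical point lies in the domain of Λ and solves (2). A solution lies entirely inside or entirely outside $B$. Outside $B$, the quantity $s=|x|^2$ is constant and
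$$\Phi_H(x)=sf'(s)-f(s)-\int_0^1 P_\infty\,dt\le\kappa(R^2+1)-\int_0^1 P_\infty\,dt<0 .$$
So the solution at level $c$ lies in $B$. ∎

## 3. Proof of Theorem 1

### Part (a)

Take $B\supset\{h\le\delta\}$ and a tail $k$. For $C>\kappa(R^2+1)$ and $0<\eta<\delta/2$, put
$$G_{C,\eta}=C\chi(h/\eta).$$
This function increases as $C$ increases or η decreases, and $c(G_{C,\eta}+k)>0$ by (F2). So the limits
$$\Upsilon_k(C)=\lim_{\eta\to0}c(G_{C,\eta}+k),\qquad c_k=\lim_{C\to\infty}\Upsilon_k(C)$$
exist. By (3), $\Upsilon_k$ is 1-Lipschitz.

Every $H\in\mathscr F$ vanishing near $\overline D$ lies below some $G_{C,\eta}+k$: choose κ large, then $C$ large, then η small. Hence
$$c^\Psi_{EH}(D)=\inf_kc_k.\tag{4}$$

**Step 1: $c^\Psi_{HZ}(D)\le c^\Psi_{EH}(D)$.** Let $F$ be admissible with maximum $m$, extended by $m$ outside $D$. Put $H=G_{C,\eta}+k$. By (F2) and Lemma 7, $c(H+sF)$ is a positive critical value for each $s\in[0,1]$.

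The domain $D$ is invariant under the flow of $H+sF$. Solutions of (2) in $D$ are constant by admissibility, so their critical values are nonpositive. Outside $D$ we have $H+sF=H+sm$.

Thus the continuous function $s\mapsto c(H+sF)+sm$ takes its values among the critical values of $\Phi_H$. By Lemma 6 it is constant. Therefore $c(H)=c(H+F)+m>m$, and (4) gives the inequality.

**Step 2: representation.** We adapt Sikorav's limiting argument [Si]. Lemmas 5 and 6 replace the equivariant identification of nearby levels used in [JL].

Let Σ be the set of actions of chords of length $T\ge0$. It is closed by Lemma 5 and null by Lemma 6.

Fix $k$ and $C$. The solution realizing $c(G_{C,\eta}+k)>0$ lies in $B$ and is nonconstant. It therefore has the form $t\mapsto\phi^{tT_\eta}z_\eta$, where
$$\sigma_\eta:=h(z_\eta)/\eta\in(1,2),\qquad T_\eta=C\chi'(\sigma_\eta)/\eta,\qquad \phi^{T_\eta}z_\eta=\Psi z_\eta,$$
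and
$$A(z_\eta,T_\eta)=c(G_{C,\eta}+k)+C\chi(\sigma_\eta).$$
The right side stays bounded as $\eta\to0$. By Lemma 5, so does $T_\eta$. Hence $\chi'(\sigma_\eta)\to0$.

Along a subsequence, $\sigma_\eta$ tends to $1$ or $2$, and $(z_\eta,T_\eta)$ tends to a chord of nonnegative length. Consequently, for every $C$,
$$\Upsilon_k(C)\in\Sigma\quad\text{or}\quad\Upsilon_k(C)+C\in\Sigma .$$

If $c_k\notin\Sigma$, the second alternative holds for all large $C$, since Σ is closed. But $\Upsilon_k(C)+C$ is continuous and tends to infinity, so Σ would contain a half-line. Thus $c_k\in\Sigma$.

By (4), $c^\Psi_{EH}(D)\in\Sigma$. This number is positive by Step 1, so the corresponding chord has $T>0$.

**Step 3: the energy bound.** We use Hofer's displacement argument [Ho]. Let $\phi_K^1(\overline D)\cap\Psi(\overline D)=\emptyset$, and suppose that $\|K\|<c^\Psi_{EH}(D)$. After reparametrizing time and enlarging $B$, we may assume that $K$ is supported in $(\frac12,1)\times B$.

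Choose η so small that the same disjointness holds with $\{h\le2\eta\}$ in place of $\overline D$. Write $G=G_{C,\eta}$. Let $\beta\ge0$ be smooth, supported in $(0,\frac12)$, with integral $1$.

The Hamiltonians $(1-s+s\beta(t))G+k$, for $0\le s\le1$, all have the same critical values, because their solutions differ only by reparametrization. By (3) and Lemmas 6 and 7, it follows that $c(\beta G+k)=c(G+k)$.

Put $H=\beta G+(K_t-\min K_t)+k$. By (3),
$$c(H)\ge c^\Psi_{EH}(D)-\|K\|>0 .$$
Lemma 7 gives a solution $x$ in $B$ with $\Phi_H(x)>0$. Its initial point $z$ satisfies $\phi_K^1\phi_G^1z=\Psi z$, so $h(z)>2\eta$. Hence $x$ is constant on $[0,\frac12]$ and $G(z)=C$.

It follows that $\Phi_H(x)\le-C+b_K$, where $b_K$ depends only on $K$. For large $C$ this is a contradiction. ∎

### Part (b)

Here $S$ is transverse to the Liouville field $z/2$. Parametrize chords by the flow of $j$, so that length equals action. Positive chords exist by (a).

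Their lengths are bounded away from $0$. Otherwise, dividing $\phi_j^Tz-z=(\Psi-I)z$ by $T$ and passing to a limit would give a fixed point $z\in S$ with $X_j(z)\in\operatorname{im}(\Psi-I)$. This image is ω-orthogonal to every fixed vector, whereas $\omega(z,X_j(z))=2$. So the minimum $\tau>0$ in (1) is attained.

Consider $f\circ j$, where $0\le f'<\tau$, $f=0$ near $0$, and $f$ is constant near $1$. A nonconstant orbit with $x(T)=\Psi x(0)$ and $0<T\le1$ would rescale to a chord with action in $(0,\tau)$. So $f\circ j$ is admissible. Since $f(1)$ can be arbitrarily close to τ,
$$\tau\le c^\Psi_{HZ}(D)\le\mathfrak t(\Psi)r^2/2 .$$
In particular, $\tau j+\frac\mu2|z|^2$ is convex, where $\mu=\mu(\Psi)$.

Let $x_0$ be a chord of action τ, parametrized on $[0,1]$, so that $\Lambda x_0=\tau\nabla j(x_0)$. For $y\in\mathbb E^-\oplus\mathbb E^0$ we have $A(y)\le-\frac\mu2\|y\|_{L^2}^2$. For $s\ge0$, convexity then gives
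$$A(sx_0+y)\le\int_0^1\Big(\tau j(sx_0)+\tau\langle\nabla j(sx_0),y\rangle-\tfrac\mu2|y|^2\Big)dt\le\tau\int_0^1j(sx_0+y)\,dt .$$

Choose $H\in\mathscr F$ vanishing near $\overline D$ with $H\ge\tau(j-1-\varepsilon)$. Then $\Phi_H(sx_0+y)\le\tau(1+\varepsilon)$. Since $A(x_0)>0$, we have $x_0^+\neq0$, and (F1) gives $c(H)\le\tau(1+\varepsilon)$.

Hence $c^\Psi_{EH}(D)\le\tau$. Together with (a), this proves (1). ∎

## 4. Proof of Theorem 2

We use two standard facts about filtered Floer homology [PS, UZ, PRSZ]. A nondegenerate 1-periodic Hamiltonian $F$ on a symplectic torus has a finite barcode $\mathcal B(F)$ with the following properties.

**(B1)** The finite endpoints of its bars, counted with multiplicity, correspond bijectively to the contractible 1-periodic orbits. Each endpoint is the action $\int_{\rm disc}\omega-\int F\,dt$ of its orbit. The two orbits of a finite bar have Conley–Zehnder indices differing by one, and hence opposite fixed point indices.

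**(B2)** The bottleneck distance satisfies $d(\mathcal B(F),\mathcal B(F'))\le\sup|F-F'|$.

If the bottleneck distance is less than ℓ, there is a partial matching of the bars in which matched endpoints differ by at most ℓ and unmatched bars have length at most $2\ell$.

The next lemma is a variant of Usher's bound on boundary depth for displaceable supports [Us]. Regard a ball $B$ as a subset of a torus $\mathbb R^{2n}/N\mathbb Z^{2n}$, with $N$ so large that a Hamiltonian diffeomorphism displaces $\overline B$.

**Lemma 8.** *There is $L>0$ with the following property. Let $F$ be compactly supported in $(0,\frac12)\times B$. Let $Z$ be the set of fixed points of $\phi_F^1$ whose action lies in a compact interval $\mathcal I$. Suppose that $\mathcal I$ has distance greater than $L$ from $0$ and from the actions of all other fixed points. Then $Z$ has fixed point index zero.*

*Proof.* Fix a Hamiltonian $K$, supported in the time interval $(\frac12,1)$, whose time-one map is nondegenerate and displaces $\overline B$. Put $\ell=2\sup|K|+1$ and $L=2\ell+1$.

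The time-one map of $sF+K$ has no fixed point in $\overline B$ and equals $\phi^1_K$ outside $B$. So its 1-periodic orbits are nondegenerate, and neither they nor their actions depend on $s$. The barcodes $\mathcal B(sF+K)$ therefore vary continuously in a finite set. Hence $\mathcal B(F+K)=\mathcal B(K)$.

Let $F'$ be a sufficiently $C^\infty$-small nondegenerate perturbation of $F$, and let $f$ be a $C^2$-small Morse function. By (B2) and the triangle inequality,
$$d(\mathcal B(F'),\mathcal B(f))<\ell .$$
All finite endpoints of $\mathcal B(f)$ lie in $[-1,1]$. So any bar of $\mathcal B(F')$ with a finite endpoint outside $[-\ell-1,\ell+1]$ is unmatched, and has length at most $2\ell$.

Every 1-periodic orbit of $F'$ is close to one of $F$. It is therefore contractible and has nearly the same action. By the gap hypothesis, the orbits near $Z$ are paired with one another by finite bars. By (B1), their indices sum to zero. This sum is the index of $Z$. ∎

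*Proof of Theorem 2.* Replacing Ψ by $\Psi\circ\phi^{-T_0}$ shifts all lengths by $-T_0$. It also preserves the degree, because $\phi^{T_0}$ is an orientation-preserving diffeomorphism of $\overline D$. So we may assume $T_0=0$. Suppose that, for one sign $\epsilon\in\{\pm1\}$, there is no chord with $\epsilon T\ge0$.

By the Alexander trick and a cutoff, Ψ agrees near $\{h\le\delta\}$ with a compactly supported Hamiltonian diffeomorphism. We may replace Ψ by that map. Let $P$ generate $\Psi^{-1}$ and be supported in a ball $B\supset\{h\le\delta\}$. Let $b'$ bound $|A(x)-\int_0^1 P_t(x)\,dt|$ over all trajectories of $P$. Take $L$ from Lemma 8 and fix $C>L+2b'$.

By compactness, for small η we have
$$\phi^Tz\ne\Psi z\quad\text{whenever}\quad 0\le h(z)\le2\eta\ \text{ and }\ 0\le\epsilon T\le(4C+b+b')/a.\tag{5}$$

Let $G=\epsilon C(\chi(h/\eta)-1)$. Let $F$ be the concatenation of $G$ and then $P$, reparametrized to be supported in the time interval $(0,\frac12)$. The fixed points of $\phi_F^1=\Psi^{-1}\phi_G^1$ fall into three classes.

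1. **$h(z)\le\eta$.** By (5), these are exactly the fixed points of Ψ in $D$. Their actions lie in $\mathcal I=[\epsilon C-b',\epsilon C+b']$.
2. **$\eta<h(z)<2\eta$.** Here $\phi^Tz=\Psi z$ with $T=\epsilon C\chi'(h(z)/\eta)/\eta$. By (5) and Lemma 5, the action has absolute value at least $a|T|-b-C-b'\ge3C$.
3. **$h(z)\ge2\eta$.** The action lies in $[-b',b']$.

By Lemma 8, the first class has index zero. But $\phi^1_F=\Psi^{-1}$ on $D$. Since $\mathrm{id}-\Psi^{-1}=(\Psi-\mathrm{id})\circ\Psi^{-1}$ and Ψ preserves orientation, that index equals $\deg(\Psi-\mathrm{id},D,0)\neq0$. This contradiction proves the main assertion, and hence (a).

For (b), choose $h$ even. For any $T_0$ that is not the length of a chord, the map $\Psi-\phi^{T_0}$ is odd and has no zero on $S$. By Borsuk's theorem its degree is odd, so the main assertion applies. ∎

## 5. Proof of Theorem 3

The mechanism can be seen in a simple example, which is not of contact type. Take
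$$S=\{(|z|^2-1)^3=|z_1|^2-|z_2|^2\}\subset\mathbb C^2,\qquad\Psi(z_1,z_2)=(z_2,-z_1).$$
The quantity $|z_1|^2-|z_2|^2$ is conserved along characteristics, and Ψ reverses its sign. So it vanishes on any chord. Where it vanishes, the characteristics are the circles $(e^{it}z_1,e^{-it}z_2)$. They preserve $z_1z_2\ne0$, whose sign Ψ also reverses. Hence there is no chord.

We now reproduce this mechanism on a contact type hypersurface.

**Lemma 9.** *Let $\psi\in Sp(2m)$ with $\psi\ne I$. There is a smooth function $g:\mathbb R^{2m}\to\mathbb R$ such that:*

1. *$g(0)<0$, and $g\to\infty$ at infinity;*
2. *$dg(z)z\ge0$ everywhere, with strict inequality where $g>0$;*
3. *$\phi_g^Tz\ne\psi z$ whenever $g(z)=0$ and $T\ne0$.*

*Proof.* Let $V=\ker(\psi-I)$. Choose $o\notin V$ with $|o|<1$, and let $\mathcal O$ be the unit sphere centred at $o$. A *Hopf arc* starting at $z\in\mathcal O$ is a path $o+e^{tJ}(z-o)$, with $t$ running from $0$ to some nonzero real number.

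We claim that $V\cap\mathcal O$ has a neighbourhood $U$ in $\mathcal O$ that contains no Hopf arc from a point $z$ to $\psi z$. If $V=0$, take $U=\emptyset$. Otherwise, suppose that such arcs exist in shrinking neighbourhoods, with initial points $z_i\to z\in V\cap\mathcal O$ and times $t_i\neq0$.

If $t_i\not\to0$, then a nontrivial circular arc with centre $o$ lies in $V$. This gives $o\in V$, which is false. So $t_i\to0$, and
$$(\psi-I)z_i/t_i\to J(z-o).$$
Since $\operatorname{im}(\psi-I)$ is ω-orthogonal to $V$, we obtain
$$0=\omega(z,J(z-o))=\langle z,z-o\rangle\ge1-|o|>0 .$$
This contradiction proves the claim.

Choose a smooth function $\zeta\ge0$ on $\mathcal O$, supported in $U$ and positive on $V\cap\mathcal O$. Extend it to be constant on rays from the origin. Let $j$ be the positively 2-homogeneous function equal to $1$ on $\mathcal O$. Put
$$g=\sigma\big((j-1)^3+\zeta\,(j-1)\big),$$
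where σ is smooth and nondecreasing, constant on $(-\infty,-\frac12]$, and equal to the identity on $[-\frac14,\infty)$.

The function $g$ is constant near $0$, so it is smooth. It satisfies (1) of the lemma. Property (2) follows from
$$dg(z)z=\sigma'\cdot 2j\,\big(3(j-1)^2+\zeta\big).$$

Finally, $g^{-1}(0)=\mathcal O$, and there $X_g=\zeta X_j$. A point of $\mathcal O$ with $\zeta=0$ is a rest point and is not fixed by ψ. The orbit of any other point of $\mathcal O$ traces Hopf arcs inside $U$. This proves (3). ∎

### A model

Let $\mathsf L$ be an automorphism of the torus $\mathbb T^d$ without eigenvalue $1$. Consider
$$M=\mathbb T^d\times\mathbb R^d\times\mathbb R^{2m},\qquad\omega_M=d\theta\wedge dp+\omega,\qquad\Psi_M(\theta,p,z)=(\mathsf L\theta,\mathsf L^{-\top}p,\psi z).$$
Fix a unit vector $v\in\mathbb R^d$, take $g$ from Lemma 9, and put
$$H=g(z)+|p-v|^2-1,\qquad Y=(p-v)\cdot\partial_p+\tfrac12z\cdot\partial_z .$$
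Then $Y$ is a Liouville field, and
$$dH(Y)=2|p-v|^2+\tfrac12dg(z)z .$$
This is positive on $S_M=\{H=0\}$, because there $p=v$ forces $g=1$. So $S_M$ has contact type. Each nonconstant flow line of $Y$ crosses it exactly once, so $S_M\cong\mathbb T^d\times S^{d+2m-1}$.

The hypersurface $S_M$ carries no $\Psi_M$-characteristic. Indeed, $p$ is conserved, so a chord satisfies $\mathsf L^{-\top}p=p$. Hence $p=0$ and $g(z)=0$. The $z$-component follows the flow of $g$, and Lemma 9(3) forces $T=0$.

The dilations $(\theta,p,z)\mapsto(\theta,\varepsilon^2p,\varepsilon z)$ are conformally symplectic and commute with $\Psi_M$. They therefore preserve both the contact type property and the absence of $\Psi_M$-characteristics. They also move the compact set $\{H\le0\}$ into any neighbourhood of $Q=\mathbb T^d\times\{0\}\times\{0\}$. Note that $Q\subset\{H<0\}$.

It remains to find a symplectic embedding ι of a neighbourhood of $Q$ into $\mathbb R^{2d+2m}$ with $\iota\Psi_M=\Psi\iota$ and $\iota(0)=0$. The image of a sufficiently small dilate of $S_M$ is then a contact type hypersurface that encloses $0$ and has no Ψ-characteristic.

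### The embedding for (a)

Take $d=1$, $\mathbb T^1=\mathbb R/2\pi\mathbb Z$, $\mathsf L=-1$ and $m=n-1$. The figure eight $\gamma(\theta)=(\sin\theta,\sin2\theta)$ is an odd immersion into $\mathbb R^2$.

The map $(\theta,s)\mapsto\gamma(\theta)+sJ\gamma'(\theta)$ is odd. It pulls ω back to $\varrho\,d\theta\wedge ds$, where ϱ is positive near $s=0$ and invariant under $(\theta,s)\mapsto(-\theta,-s)$. Change the second coordinate to $u=\int_0^s\varrho(\theta,s')\,ds'$. We obtain an immersion $\Xi(\theta,u)$, defined for small $|u|$, with
$$\Xi^*\omega=d\theta\wedge du,\qquad\Xi(-\theta,-u)=-\Xi(\theta,u),\qquad\Xi(\theta,0)=\gamma(\theta).$$

Choose $e\ne0$ with $\psi e=e$, and set
$$\iota(\theta,p,z)=\Big(\Xi\big(\theta,\ p+\omega(e,z)\sin\theta\big),\ \ z+(\cos\theta-1)e\Big).$$
The two components pull the symplectic forms back to
$$d\theta\wedge dp+\sin\theta\,d\theta\wedge\omega(e,dz)\qquad\text{and}\qquad\omega-\sin\theta\,d\theta\wedge\omega(e,dz).$$
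Their sum is $\omega_M$, so ι is symplectic.

The restriction of ι to $Q$ is injective, since it determines $\sin\theta$ and $\cos\theta$. Hence ι is an embedding near $Q$. It is equivariant because $\psi e=e$ and $\omega(e,\psi z)=\omega(e,z)$.

Finally, $S_M$ contains the fixed points $(0,0,z)$ with $z\in V\cap\mathcal O$, and this set is nonempty. This proves (a).

### The embedding for (b)

Realize $\mathbb T^2$ as
$$Q=\{(z_1,z_2,z_3)\in\mathbb C^3:|z_i|=1,\ z_1z_2z_3=1\}.$$
The orthogonal map $\mathsf L(z_1,z_2,z_3)=(\bar z_2,\bar z_3,\bar z_1)$ restricts to an automorphism of $Q$. Its cube acts as $-1$ on the Lie algebra $\mathfrak q$ of $Q$, so $\mathsf L$ fixes no nonzero vector of $\mathfrak q$.

The fixed space of $\mathsf L$ in $\mathbb C^3$ is $\mathbb R(1,1,1)$. Let $W\cong\mathbb R^5$ be its orthogonal complement, and let $\pi:\mathbb C^3\to W$ be the orthogonal projection. The restriction $\pi|_Q$ is an embedding:

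- If $z$ and $z+t(1,1,1)$ both lay in $Q$ for a real $t\ne0$, then $z_i+t=-\bar z_i$ for all $i$. The product of these three numbers is $-1$, which is impossible.
- If $(1,1,1)$ were tangent to $Q$ at $z$, then every $z_i$ would be $\pm i$. This contradicts $z_1z_2z_3=1$.

For $q\in Q$ and $w\in W$, write $w=w^\perp+w^\top$, where the two terms are normal and tangent to $\pi(Q)$ at $\pi q$. Identify that tangent space with $\mathfrak q$ by means of $d\pi$ and translation in $Q$. The map
$$Q\times W\to W\oplus\mathfrak q\cong\mathbb R^7,\qquad(q,w)\mapsto(\pi q+w^\perp,\ w^\top)$$
is equivariant. It is an open embedding near $Q\times\{0\}$, and it sends the identity element of $Q$ to $0$.

Its cotangent lift is the required ι. Here ψ is the cotangent lift of $\mathsf L|_W$, and Ψ is the cotangent lift of the orthogonal action of $\mathsf L$ on $W\oplus\mathfrak q$. So Ψ is unitary and fixes only the origin. There are therefore no chords of length $0$ either, and (b) follows. ∎

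## 6. Proof of Theorem 4

By Baire's theorem, it suffices to prove the following for each $N>0$: the set of Ψ having a chord of length $>N$ contains an open dense set.

Choose $h$ so that $dh(Y)=\pm1$ near $S$. Then the flow of $Y$ carries nearby levels of $h$ to $S$, and characteristics to characteristics. Moreover, the form $\alpha=\iota_Y\omega|_S$ is $\phi^t$-invariant and satisfies $\alpha(X_h)=\pm1$.

We use twice that $Sp(2n)$ acts transitively on $\mathbb R^{2n}\setminus\{0\}$. It implies that if $z\in S$ and $w$ is close to $\Psi z$, then $w=\Psi'z$ for some Ψ′ close to Ψ, uniformly in $z$.

**Step 1: long chords exist for a dense set of Ψ.** Fix Ψ and $C>c^\Psi_{HZ}(D)$. For small η, the function $C\chi(h/\eta+3)$ vanishes near $0$ and equals $C$ near $S$, but it cannot be admissible. So some characteristic on a level $h\in(-2\eta,-\eta)$ joins a point to its image under Ψ.

Transport this characteristic to $S$. We obtain $(z,T)\in S\times\mathbb R$ with $|\phi^Tz-\Psi z|$ arbitrarily small.

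The flow on $S$ preserves a finite smooth measure. By Poincaré recurrence there are $z'$ arbitrarily near $z$, and arbitrarily large $t$, with $\phi^tz'$ arbitrarily near $z$. Then $\phi^{T+t}z'$ is close to $\Psi z'$. An arbitrarily small change of Ψ therefore produces a chord longer than any prescribed bound.

**Step 2: moving to a non-radial chord.** The map
$$\mathcal J(z,T)=(z,\phi^Tz)$$
is a Lagrangian immersion of $S\times\mathbb R$ into $(\mathbb R^{2n}\times\mathbb R^{2n},-\omega\oplus\omega)$. Chords are its intersections with the graph of Ψ. Call $(z,T)$ *radial* if the vector $\mathcal J(z,T)$ lies in the image of $d\mathcal J(z,T)$. Let Ω be the interior of the set of radial points.

On Ω the Euler vector field lifts to a smooth vector field $(\dot z,\dot T)$. With $w=\phi^Tz$, it satisfies
$$\dot z=z,\qquad \dot T\,X_h(w)=w-d\phi^T(z)z .$$
Applying α gives $|\dot T|=|\alpha_w(w)-\alpha_z(z)|$, which is bounded in terms of $S$ and α alone.

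Along an integral curve, $\mathcal J$ is multiplied by $e^s$. Since $S$ is compact and misses the origin, the curve converges to a point outside Ω within a uniformly bounded time. During this time the relation $w=\Psi z$ is preserved, and $T$ changes by a uniformly bounded amount.

By Step 1, a dense set of matrices Ψ therefore has a chord outside Ω of length $>N$. Such a chord is a limit of non-radial points. After another arbitrarily small change of Ψ, we obtain a non-radial chord of length $>N$.

**Step 3: transversality.** At this chord let $v=\mathcal J(z,T)$ and $\Pi=\operatorname{im}d\mathcal J(z,T)$, so that $v\notin\Pi$. Lagrangian subspaces containing $v$ correspond to Lagrangian subspaces of the symplectic reduction $v^\omega/\mathbb Rv$. Those whose reduction is transverse to the reduction of Π are dense among them. Each of these meets Π only in $\mathbb Rv\cap\Pi=0$.

We can therefore perturb the graph of Ψ, keeping $v$ in it, so that it becomes transverse to Π. The perturbed subspace is the graph of a nearby symplectic matrix. By the implicit function theorem, this transverse chord of length $>N$ persists for all matrices close to that one. This proves the claim, and with it Theorem 4. ∎
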